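\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}(\kappa,\tau)}
\newcommand{\M}{\mathbb{M}^2(\kappa)}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ricci}{Ricci}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Closed biconservative surfaces in homogeneous 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the closed biconservative surfaces of the homogeneous spaces $\E$ with four-dimensional isometry group, with no assumption on genus, symmetry or embeddedness. If $\tau\neq0$, in particular in the Berger spheres, all of them have constant mean curvature (CMC). In $\mathbb{S}^2\times\R$ the non-CMC ones form a one-parameter family of rotational spheres and a one-parameter family of rotational tori, while in $\mathbb{H}^2\times\R$ only spheres occur. In contrast with the round 3-sphere, all these surfaces are embedded. For the product spaces the result rests on a local theorem: a biconservative surface whose mean curvature does not vanish is invariant under a one-parameter group of isometries.
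\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a surface immersed in a Riemannian 3-manifold, with unit normal $\eta$, shape operator $A$ and mean curvature $H=\frac12\trace A$. We say that $S$ is \emph{biconservative} when
\begin{equation}\label{def}
A(\nabla H)+H\nabla H-H\Ricci(\eta)^\top=0\,.
\end{equation}
This is the tangential part of the biharmonic equation. It says that the stress-energy tensor of the bienergy is divergence-free.

In space forms, the non-CMC solutions of \eqref{def} were described locally by Caddeo, Montaldo, Oniciuc and Piu \cite{CMOP}. Montaldo and P\'ampano \cite{MP} then showed that closed ones (compact, without boundary) do not exist in $\R^3$ or $\mathbb{H}^3$, that infinitely many exist in $\mathbb{S}^3$, and that none is embedded. For higher dimensional spheres see \cite{MOP,MORS}. In the survey \cite{Montaldo}, Montaldo posed as an open problem the study of compact non-CMC biconservative surfaces in three-dimensional homogeneous spaces.

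After the space forms, the most symmetric of these spaces are those whose isometry group has dimension four. They are denoted by $\E$, with $\kappa\neq4\tau^2$, and they fibre over the simply connected surface $\M$ of curvature $\kappa$ with bundle curvature $\tau$. For $\tau\neq0$ they are the Berger spheres, the Heisenberg group and $\widetilde{SL}_2(\R)$. For $\tau=0$ they are the products $\M\times\R$. Montaldo, Onnis and Passamani \cite{MOPa} characterised the biconservative surfaces of $\E$ which are rotational or make a constant angle with the fibres. More recently, Branding, Montaldo, Oniciuc and Ratto \cite{BMOR} studied biconservative hypersurfaces of product spaces and constructed non-CMC examples. The argument used in space forms does not carry over to $\E$, because the Ricci term in \eqref{def} means that $\nabla H$ need not be a principal direction.

In this paper we solve Montaldo's problem for all the spaces $\E$. Our first result shows that the closed surfaces of \cite{MP} have no counterpart in any Berger sphere, however close to the round one.

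\begin{thm}\label{twisted}
Let $\tau\neq0$ and $\kappa\neq4\tau^2$. Every closed connected biconservative surface in a Riemannian manifold locally isometric to $\E$ has constant mean curvature. Hence it is either minimal or everywhere tangent to the fibres.
\end{thm}

In the product spaces we obtain a local result, which extends the one of \cite{CMOP}.

\begin{thm}\label{local}
Let $S$ be a connected biconservative surface of $\M\times\R$, $\kappa\neq0$, whose mean curvature is nowhere zero. Then some non-zero Killing field of $\M$ is everywhere tangent to $S$.
\end{thm}

This leads to the list of all closed examples. A point of $S$ is called \emph{horizontal} if the fibre through it is normal to $S$.

\begin{thm}\label{closed}
For every $h>0$ there are an embedded rotational biconservative sphere in $\mathbb{H}^2\times\R$, an embedded rotational biconservative sphere in $\mathbb{S}^2\times\R$ and an embedded rotational biconservative torus in $\mathbb{S}^2\times\R$, with $|H|=h$ at their horizontal points. None of them is CMC. Up to isometries, every closed connected non-minimal biconservative surface of these two spaces is a covering of one of them.
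\end{thm}

The list resembles that of the rotational CMC spheres and tori of \cite{HH,PR}. Unlike the Hopf theorem of Abresch and Rosenberg \cite{AR}, however, it needs no hypothesis on the genus. Combining the above with \cite{MP}, we get the following.

\begin{cor}
A simply connected homogeneous 3-manifold whose isometry group has dimension at least four contains a closed non-CMC biconservative surface if and only if it is homothetic to $\mathbb{S}^3$, $\mathbb{S}^2\times\R$ or $\mathbb{H}^2\times\R$. It contains an embedded one exactly in the last two cases.
\end{cor}

Theorem \ref{twisted} is proved in \S3, by showing that $H$ attains its maximum along curves near which the surface acquires a symmetry. Theorem \ref{local} is proved in \S4, by means of a first integral along the level curves of $H$. Theorem \ref{closed} is proved in \S5, with a technical lemma postponed to \S6. We do not settle the homogeneous spaces whose isometry group has dimension three, nor the local problem when $\tau\neq0$.

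\section{Biconservative Surfaces of $\E$}

Surfaces are smooth and immersed. Put $\delta=\kappa-4\tau^2\neq0$, and let $\xi$ be the unit Killing field tangent to the fibres. Passing to a finite cover of $S$, we may assume that $\eta$, $\xi$ and the rotation $J$ by $\pi/2$ are globally defined along $S$. Write $\xi=T+\nu\eta$ with $T$ tangent, so that $|T|^2+\nu^2=1$. The Gauss curvature is $K=\det A+\tau^2+\delta\nu^2$, and (see \cite{Daniel})
\begin{gather}
(\nabla_XA)Y-(\nabla_YA)X=\delta\nu\big(\langle Y,T\rangle X-\langle X,T\rangle Y\big)\,,\label{codazzi}\\
\nabla_XT=\nu(AX-\tau JX)\,,\qquad X(\nu)=-\langle AX-\tau JX,T\rangle\,.\label{T}
\end{gather}
In particular $\dive A=2\nabla H+\delta\nu T$. Consider an orthonormal frame $e_1$, $e_2=Je_1$, put $\omega_i=\langle\nabla_{e_i}e_1,e_2\rangle$, and let $A_{ij}$ be the entries of $A$. Then
\begin{equation}\label{divA}
\begin{aligned}
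\langle\dive A,e_1\rangle&=e_1(A_{11})+e_2(A_{12})+\omega_2(A_{11}-A_{22})-2\omega_1A_{12}\,,\\
\langle\dive A,e_2\rangle&=e_1(A_{12})+e_2(A_{22})+\omega_1(A_{11}-A_{22})+2\omega_2A_{12}\,.
\end{aligned}
\end{equation}

We introduce the operator $B=A+HI$ and its adjugate $\hat B=3HI-A=-JBJ$. They satisfy
\begin{equation}\label{divB}
\dive B=3\nabla H+\delta\nu T\,,\qquad\dive\hat B=\nabla H-\delta\nu T\,.
\end{equation}
Since $\Ricci(\eta)^\top=-\delta\nu T$, equation \eqref{def} becomes
\begin{equation}\label{bic}
B(\nabla H)=-\delta H\nu T\,.
\end{equation}
If $H$ is a non-zero constant, then $\nu T=0$. By \eqref{T} we have $\dive T=2H\nu$, so $T$ cannot vanish on an open set, and therefore $\nu\equiv0$. Thus a CMC biconservative surface is minimal or tangent to the fibres.

From now on $S$ is biconservative. The vector field $Z=BJT$ satisfies
\begin{equation}\label{Z}
Z(H)=0\,,\qquad\dive Z=3\langle\nabla H,JT\rangle+4\tau H\nu\,.
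\end{equation}
The first identity follows from \eqref{bic}. The second follows from \eqref{T} and \eqref{divB}, because $\trace(BJA)=0$ and $\trace B=4H$.

Finally, suppose that $n$, $e=Jn$ is an orthonormal frame such that $Bn=\lambda T$ for some function $\lambda$, and write $T=pn+qe$. In this frame
\begin{equation}\label{frame}
B=\begin{pmatrix}\lambda p&\lambda q\\ \lambda q&4H-\lambda p\end{pmatrix},\qquad
Z=\zeta e\,,\qquad\hat BT=\zeta n\,,\qquad\det B=\lambda\zeta\,,
\end{equation}
where $\zeta=4Hp-\lambda|T|^2$. Moreover, \eqref{T} gives
\begin{equation}\label{dnu}
e(\nu)=-3Hq-\tau p\,,\qquad n(\nu)=Hp+\tau q-\lambda|T|^2\,.
\end{equation}

\section{Spaces with Non-Zero Bundle Curvature}

In this section $\tau\neq0$, and $S$ is closed, connected and not minimal. We choose $\eta$ so that $H_0=\max H>0$, and we study the set $\mathcal{M}=\{H=H_0\}$.

\begin{lem}\label{vertical}
On $\mathcal{M}$ we have $\nu=0$.
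\end{lem}

\begin{proof}
By \eqref{bic}, $\nu T=0$ on $\mathcal{M}$. Suppose that $T=0$ at some point of $\mathcal{M}$. Differentiating \eqref{bic} there, we get $B\,\nabla^2H=-\delta H(A-\tau J)$. Hence
$$
(\det B)\nabla^2H=-\delta H\hat BA+\delta\tau H\hat BJ\,.
$$
The operators $\nabla^2H$ and $\hat BA$ are symmetric, while the skew-symmetric part of $\hat BJ$ is $2HJ$. So $\delta\tau H^2=0$, a contradiction.
\end{proof}

\begin{lem}\label{nozero}
The field $Z$ has no zeros on $\mathcal{M}$.
\end{lem}

\begin{proof}
Suppose that $Z(o)=0$ with $o\in\mathcal{M}$. After a homothety, $H_0=1$. Near $o$ take $e_1=T/|T|$, and put $w=A_{12}$ and $m=A_{22}+H$. Then $Z=|T|(we_1+me_2)$ and $A_{11}=3H-m$, and $w$, $m$ vanish at $o$. Subscripts on $w$, $m$, $H$ will denote derivatives. By \eqref{T},
$$
\omega_1=\frac{\nu}{|T|}(w-\tau)\,,\qquad\omega_2=\frac{\nu}{|T|}(m-H)\,.
$$
Equations \eqref{bic} and \eqref{divA} read
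\begin{gather}
(4H-m)H_1+wH_2=-\delta H\nu|T|\,,\qquad wH_1+mH_2=0\,,\label{b12}\\
\begin{aligned}
w_2-m_1&=-H_1+\delta\nu|T|-\omega_2(4H-2m)+2\omega_1w\,,\\
w_1+m_2&=3H_2-\omega_1(4H-2m)-2\omega_2w\,.
\end{aligned}\label{c12}
\end{gather}
Take coordinates $x=(x_1,x_2)$ centred at $o$ with $\partial_i=e_i$ at $o$. Let $h=\frac12\langle\Phi x,x\rangle$ be the quadratic part of $H$, so that $\Phi\leq0$. By \eqref{T}, the linear part of $\nu$ is $-b$, where $b=3x_1+\tau x_2$. The first equation in \eqref{b12} gives $h_1=db$, with $d=\delta/4$. In particular $d<0$ and $\trace\Phi<0$.

By \eqref{c12}, the linear part of $(w,m)$ is $Nx$, with $N$ symmetric and traceless. The quadratic terms of the second equation in \eqref{b12} give
$$
0=\Phi N+N\Phi=(\trace\Phi)N+\trace(\Phi N)I\,,
$$
so $N=0$. Denote again by $w$, $m$ the quadratic parts of these functions. The lowest order terms of \eqref{b12} and \eqref{c12} are now
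\begin{equation}\label{low}
wh_1+mh_2=0\,,\qquad w_2-m_1=-(5d+4)b\,,\qquad w_1+m_2=3h_2-4\tau b\,.
\end{equation}

Assume first that $\det\Phi=0$. Then $h_2=\tau h_1/3$ and $w=-\tau m/3$. Therefore
$$
m_1+\frac\tau3m_2=(5d+4)b\,,\qquad m_2-\frac\tau3m_1=\tau(d-4)b\,.
$$
Both derivatives of $m$ are multiples of $b$, so $m$ is a multiple of $b^2$. Then $m_2-\tau m_1/3=0$ and $d=4$, contradicting $d<0$.

Assume now that $\det\Phi\neq0$. Then $m=Lh_1$ and $w=-Lh_2$ for a linear form $L=L_1x_1+L_2x_2$. The third equation in \eqref{low} becomes $L_2h_1-L_1h_2=3h_2-4\tau h_1/d$, whence $L_1=-3$ and $L_2=-4\tau/d$. Put $f=\Phi_{22}$. The second equation becomes
$$
L_1h_1+L_2h_2+(3d+f)L=(5d+4)b\,.
$$
Its coefficients of $x_2$ and $x_1$ give, respectively,
$$
f=-d(d+2)\,,\qquad4\tau^2+33d+3f+12=0\,.
$$
It follows that
$$
\det\Phi=3df-\tau^2d^2=-\frac34d^2(d-1)(d-4)<0\,,
$$
which contradicts $\Phi\leq0$.
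\end{proof}

Near $\mathcal{M}$ we can therefore put $e=Z/|Z|$ and $n=-Je$. Since $\langle Bn,JT\rangle=\langle n,Z\rangle=0$, we have $Bn=\lambda T$. So \eqref{frame} and \eqref{dnu} apply, with $\zeta=|Z|>0$. By \eqref{Z} we can write $\nabla H=\mu\zeta n$ for a smooth function $\mu$, and then $J\nabla H=\mu Z$. From \eqref{bic} and $\dive(J\nabla H)=0$ we obtain
\begin{equation}\label{mu}
\lambda\mu\zeta=-\delta H\nu\,,\qquad Z(\mu)=-\mu\dive Z\,.
\end{equation}
Note also that $\mathcal{M}$ is a union of orbits of $Z$.

\begin{lem}\label{orbit}
Each orbit $\gamma\subset\mathcal{M}$ of $Z$ is a geodesic of $S$. Along it, $p$, $q$ and $\lambda$ are constant, and $q\neq0$.
\end{lem}

\begin{proof}
Along $\gamma$ we have $\nu=0$, so $p^2+q^2=1$, and $3H_0q+\tau p=0$ by \eqref{dnu}. Hence $p$ and $q$ are non-zero constants. By \eqref{T} the field $T$ is parallel along $\gamma$, so $\gamma$ is a geodesic.

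Both $\mu$ and $\dive Z$ vanish on $\gamma$. Hence \eqref{mu} gives $n(Z(\mu))=0$ there. Moreover, on $\gamma$,
$$
\langle[Z,n],n\rangle=-\langle\nabla_nZ,n\rangle=e(\zeta)-\dive Z=e(\zeta)\,.
$$
Thus $\zeta\,e(n(\mu))=[Z,n](\mu)=e(\zeta)\,n(\mu)$, that is, $n(\mu)=C\zeta$ along $\gamma$ for a constant $C$. We differentiate the first equation in \eqref{mu} in the direction $n$ and use \eqref{dnu}. This gives
$$
C\lambda(4H_0p-\lambda)^2=\delta H_0(\lambda-H_0p-\tau q)\,.
$$
Whatever the value of $C$, this is a non-trivial polynomial equation for $\lambda$ with constant coefficients. So $\lambda$ is constant.
\end{proof}

\begin{prop}\label{interior}
If $o\in\mathcal{M}$ and $\lambda(o)\neq0$, then $H$ is constant near $o$.
\end{prop}

\begin{proof}
By \eqref{frame}, $B$ is invertible near $o$, and
\begin{equation}\label{gradH}
\nabla H=-\delta H\nu B^{-1}T\,.
\end{equation}
Write $S$ as a graph in analytic coordinates. The divergence of \eqref{gradH} is an analytic fourth order equation whose principal part is a non-zero multiple of the square of the Laplacian. Smooth solutions of analytic elliptic equations are analytic \cite{Morrey}, so $S$ is analytic near $o$.

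Let $(x,y)$ be Fermi coordinates along the orbit $\gamma$ through $o$, so that the metric is $dy^2+G^2dx^2$. Take $e_1=\partial_y$ and $e_2=\partial_x/G$, agreeing with $n$ and $e$ on $\gamma$, and set
$$
U=(G,G_y,T_1,T_2,\nu,H,A_{12},A_{22})\,,\qquad T_i=\langle T,e_i\rangle\,.
$$
The Gauss equation, together with \eqref{codazzi}, \eqref{T} and \eqref{gradH}, expresses $U_y$ as an analytic function of $U$ and $U_x$. By Lemma \ref{orbit} and \eqref{frame}, $U$ is constant on $\gamma=\{y=0\}$. By induction, so are all its $y$-derivatives. Hence $U$ depends only on $y$.

Suppose that $H$ is not constant near $o$, and denote $d/dy$ by a prime. Then $H'\neq0$ on a dense set, so $Z$ is a multiple of $e_2$. Its length depends only on $y$, and thus $\dive Z=0$. Put $f=GT_2$, which does not vanish near $o$ by Lemma \ref{orbit}, and $W=G^2A_{12}$. From \eqref{T}, \eqref{Z}, \eqref{divA} and \eqref{bic} we get, in this order,
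$$
f'=-2\tau\nu G\,,\qquad3H'f=4\tau H\nu G\,,\qquad W'=\delta\nu Gf\,,\qquad WH'=-\delta H\nu Gf\,.
$$
These equations integrate to
$$
H^3f^2=c_1\neq0\,,\qquad W=c_2-\frac{\delta}{4\tau}f^2\,,\qquad HW=c_3\,.
$$
Therefore $c_2H-\frac{\delta c_1}{4\tau}H^{-2}=c_3$. This forces $H$ to be constant, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{twisted}}
Suppose that $H$ is not constant. Choose regular values $H_j<H_0$ tending to $H_0$. For large $j$, the set $\{H=H_j\}$ is a non-empty compact union of orbits of $Z$, and it lies in the neighbourhood of $\mathcal{M}$ where \eqref{mu} holds. On it $\mu\neq0$. Let $o_j$ be a point where the restriction of $\mu$ to this set is maximal. By \eqref{mu}, $\dive Z=0$ at $o_j$. On the other hand, \eqref{Z} and \eqref{mu} give
$$
\dive Z=-\mu\zeta\left(3q+\frac{4\tau}{\delta}\lambda\right).
$$
So $3\delta q+4\tau\lambda=0$ at $o_j$, and also at any limit point $o\in\mathcal{M}$ of the $o_j$. Since $q(o)\neq0$, we have $\lambda(o)\neq0$. By Proposition \ref{interior}, $H=H_0$ near $o$, which is incompatible with $H(o_j)<H_0$. The last assertion of the theorem was shown in \S2. \hfill$\square$

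\section{Characterisation of Biconservative Surfaces of Product Spaces}

From now on $\tau=0$, so that $\delta=\kappa$ and $T=\nabla z$, where $z$ is the height function. The main step is to show that $H$ is constant along the level curves of $z$.

\begin{prop}\label{height}
Every biconservative surface of $\M\times\R$ satisfies $\langle\nabla H,JT\rangle=0$.
\end{prop}

\begin{proof}
Otherwise there is an open set where $\langle\nabla H,JT\rangle\neq0$ and, for a suitable choice of $\eta$, $H>0$. We shall shrink this set freely. Put $\phi=\log H$, $\varrho=|\nabla\phi|$ and $n=\nabla\phi/\varrho$. By \eqref{bic}, $Bn=\lambda T$ with $\lambda=-\kappa\nu/\varrho$. So \eqref{frame} applies, with $q\neq0$.

\smallskip
\noindent\emph{Step 1. A first integral.} Put $g=\zeta/\varrho$. Since $\hat BT=3HT+\nabla\nu$, formula \eqref{frame} gives
\begin{equation}\label{first}
3H\,dz+d\nu=g\,d\phi\,,\qquad\det B=-\kappa\nu g\,,\qquad4H\varrho p=g\varrho^2-\kappa\nu(1-\nu^2)\,.
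\end{equation}
The first equation shows that $d\phi\wedge d\nu=-3H\,d\phi\wedge dz\neq0$. So $(\phi,\nu)$ are coordinates, which we let vary in a rectangle. The exterior derivative of the same equation is $d(g-\nu)\wedge d\phi=0$. Hence
$$
g=\nu+\ell(\phi)
$$
for a smooth function $\ell$. Primes will denote $d/d\phi$.

\smallskip
\noindent\emph{Step 2. A linear system.} Write $\varrho^2=\kappa u$, $\Delta\phi=\dive\nabla\phi=\kappa v$ and $\chi=4H^2/\kappa$. We take the divergence of $g\nabla\phi=\hat BT$, using \eqref{T}, \eqref{divB} and $\trace(\hat BA)=2\det B-4H^2$. This gives
$$
g\Delta\phi+(g+\ell')\varrho^2-3H\varrho p=H\varrho p-\kappa\nu(1-\nu^2)-\nu(2\kappa\nu g+4H^2)\,.
$$
By \eqref{first}, this is
\begin{equation}\label{e1}
gv=-\ell'u-\nu(\chi+2+2\ell\nu)\,.
\end{equation}

Let $\Phi=\nabla^2\phi$. Taking the divergences of $B\nabla\phi=-\kappa\nu T$ and of $\hat BJ\nabla\phi=JB\nabla\phi=-\kappa\nu JT$, we obtain
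\begin{equation}\label{traces}
\begin{aligned}
\trace(B\Phi)&=-3H\varrho^2-\kappa(g+\nu)\varrho p+\kappa H(3-5\nu^2)\,,\\
\trace(JB\Phi)&=\kappa(g+\nu)\varrho q\,.
\end{aligned}
\end{equation}
On the other hand, by \eqref{first},
$$
\Phi\nabla\phi=\frac\kappa2\nabla u=\alpha\nabla\phi+\beta T\,,\qquad\alpha=\frac\kappa2(u_\phi+gu_\nu)\,,\qquad\beta=-\frac32\kappa Hu_\nu\,.
$$
In the frame $n,e$ we thus have $\Phi_{11}=\alpha+\beta p/\varrho$, $\Phi_{12}=\beta q/\varrho$ and $\Phi_{22}=\Delta\phi-\Phi_{11}$. Put $\Lambda=4H\beta/\varrho+\lambda(2\alpha-\Delta\phi)$. Using \eqref{frame}, we find
$$
\trace(B\Phi)=4H(\Delta\phi-\alpha)+p\Lambda-2g\beta\,,\qquad\trace(JB\Phi)=-q\Lambda\,.
$$
Since $q\neq0$, comparison with \eqref{traces} gives $\Lambda=-\kappa(g+\nu)\varrho$, and then
\begin{align}
\nu(u_\phi-v)+\big(\nu g+\tfrac32\chi\big)u_\nu&=(g+\nu)u\,,\label{e2}\\
4v-2u_\phi+gu_\nu+3u&=3-5\nu^2\,.\label{e3}
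\end{align}
Eliminating $u_\phi$, we get
\begin{equation}\label{e4}
2\nu v+3(\nu g+\chi)u_\nu-(\nu+2\ell)u=\nu(3-5\nu^2)\,.
\end{equation}
We may assume that $\nu$, $g$ and $\nu g+\chi$ do not vanish. If $v$ is defined by \eqref{e1}, the system \eqref{e2}--\eqref{e3} is equivalent to
\begin{equation}\label{system}
u_\nu=a_1u+b_1\,,\qquad u_\phi=a_2u+b_2\,.
\end{equation}
Here $a_i$, $b_i$ are rational functions of $\nu$ with coefficients smooth in $\phi$, and $a_1=1/(3\nu)+O(\nu^{-2})$ as $\nu\to\infty$.

\smallskip
\noindent\emph{Step 3. A formal solution at infinity.} Let $\mathcal{R}$ be the ring of formal series $\sum_{j\leq j_0}c_j(\phi)\nu^j$ with smooth coefficients. It contains the expansions of $a_i$ and $b_i$. We claim that \eqref{system} has a solution in $\mathcal{R}$, after shrinking the interval of $\phi$ if necessary.

The compatibility condition of \eqref{system} is $Pu+Q=0$, where
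$$
P=\partial_\phi a_1-\partial_\nu a_2\,,\qquad Q=\partial_\phi b_1-\partial_\nu b_2+a_1b_2-a_2b_1\,.
$$
If $P\not\equiv0$, we restrict $\phi$ so that the numerator of $P$ has constant degree in $\nu$. Then $u=-Q/P$ is rational in $\nu$, and its expansion is the required solution.

If $P\equiv0$, then $Q\equiv0$ too. The operator $\partial_\nu-a_1$ sends $\nu^j$ to $(j-\frac13)\nu^{j-1}$ plus lower terms, so it is a bijection of $\mathcal{R}$. Let $\hat u\in\mathcal{R}$ solve the first equation in \eqref{system}. Then
$$
(\partial_\nu-a_1)(\hat u_\phi-a_2\hat u-b_2)=P\hat u+Q=0\,,
$$
so $\hat u$ also solves the second one. This proves the claim.

\smallskip
\noindent\emph{Step 4. The contradiction.} Let now $u,v\in\mathcal{R}$ solve \eqref{e1}--\eqref{e4}. The leading terms of \eqref{e1} and \eqref{e4} show that
$$
u=-\nu^2+u_1\nu+u_0+\cdots\,,\qquad v=v_1\nu+v_0+\cdots\,.
$$
The next two coefficients of \eqref{e1}, \eqref{e4} and \eqref{e3} give, respectively,
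\begin{align*}
v_1&=\ell'-2\ell\,,&v_0&=-\ell v_1-\ell'u_1-\chi-2\,,\\
u_1&=2\ell-v_1\,,&u_0&=2v_0+\ell u_1-6\chi-3\,,\\
u_1'&=2v_1+2u_1-\ell\,,&3&=4v_0-2u_0'+\ell u_1+3u_0\,.
\end{align*}
The left column yields $\ell''-4\ell'+3\ell=0$, so $\ell$ is a linear combination of $H$ and $H^3$. Hence $\ell$, $u_1$, $v_1$ and $\chi$ are polynomials in $H$ without constant term. Then $v_0$, $u_0$ and $u_0'$ are polynomials in $H$ with constant terms $-2$, $-7$ and $0$. The last equation holds for $H$ in an interval, and its constant term reads $3=-29$. This is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
We first show that
\begin{equation}\label{principal}
\langle AT,JT\rangle=0
\end{equation}
on $S$. Where $\nabla H\neq0$ and $T\neq0$, these two vectors are parallel by Proposition \ref{height}, and \eqref{principal} follows from \eqref{bic}. On an open set where $\nabla H=0$ we have $\nu=0$ by \S2, so $AT=-\nabla\nu=0$. By continuity, \eqref{principal} holds everywhere.

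Next, we claim that $\nabla H=\sigma T$ for a locally bounded function $\sigma$. This is clear where $T\neq0$. At a horizontal point, \eqref{T} gives $T=\nu Ax+O(|x|^2)$ in normal coordinates $x$. So \eqref{principal} implies $\langle A^2x,JAx\rangle=0$ for all $x$. Hence $A$ is a multiple of the identity or has rank one, and the eigenvalues of $B$ are $2H,2H$ or $H,3H$. Thus $B$ is invertible near this point, and \eqref{bic} gives $|\nabla H|\leq C|T|$. The claim follows.

Now take a small open set where $T\neq0$. There $H$ is a function of $z$, and so is $\nu$, by \eqref{T} and \eqref{principal}. The principal curvatures in the directions $T$ and $JT$ are $-d\nu/dz$ and $k=2H+d\nu/dz$. The level curves of $z$ therefore project to curves of $\M$ with constant geodesic curvature $\pm k/|T|$. As $z$ varies, these curves move with normal speed $\nu/|T|$, which is constant on each of them, so they are parallel. Hence they are orbits of a non-zero Killing field $V$ of $\M$. The function $\psi=\langle V,\eta\rangle$ thus vanishes on an open set.

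The first variation of the mean curvature along a Killing field gives
$$
\Delta\psi+\big(|A|^2+\Ricci(\eta,\eta)\big)\psi=-2\langle V,\nabla H\rangle\,.
$$
Since $V\perp\xi$, we have $\langle V,\nabla H\rangle=\sigma\langle V,T\rangle=-\sigma\nu\psi$. So $|\Delta\psi|\leq C|\psi|$ locally. By Aronszajn's theorem \cite{Aronszajn}, a function on a connected manifold which satisfies such an inequality and vanishes on an open set is identically zero. Hence $V$ is tangent to $S$. Observe that we also get $V(H)=0$. \hfill$\square$

\section{Closed Biconservative Surfaces of Product Spaces}

We normalise $\kappa=\pm1$. Let $r$ be the distance to a point of $\M$. Put $s=\sin r$, $c=\cos r$ if $\kappa=1$, and $s=\sinh r$, $c=\cosh r$ if $\kappa=-1$. Consider a rotational surface whose profile curve $(r(t),z(t))$ is parametrized by arc-length, with
$$
\dot r=\nu=\cos\alpha\,,\qquad\dot z=y=\sin\alpha\,,\qquad\eta=-y\,\partial_r+\nu\,\partial_z\,.
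$$
Its principal curvatures are $a=\dot\alpha$ and $k=cy/s$. With $\lambda=a+H=3H-k$, the surface is biconservative if and only if
\begin{equation}\label{ode-t}
\lambda\dot H=-\kappa H\nu y\,.
\end{equation}
Where $\nu\lambda\neq0$ we use $r$ as a parameter, and we obtain the system
\begin{equation}\label{ode}
y_r=a=2H-k\,,\qquad H_r=-\kappa\frac{Hy}{\lambda}\,.
\end{equation}
This system makes sense for all real values of $y$. Since $k_r=\frac cs(a-k)-\kappa y$, it implies
\begin{equation}\label{conseq}
(sy)_r=2Hs\,,\quad\big(s^2(H-k)\big)_r=\kappa\frac{s^2ya}{\lambda}\,,\quad a_r=\kappa y\,\frac{a-k}{3a+k}-\frac cs(a-k)\,.
\end{equation}

\begin{prop}\label{profiles}
Let $h>0$ and $r_0\geq0$, with $r_0<\pi$ if $\kappa=1$. There is a unique solution of \eqref{ode} with $y(r_0)=0$ and $H(r_0)=h$, and for $r_0=0$ it defines a surface which is smooth at the axis. It satisfies $H>0$ and $a>0$. It reaches $y=1$ at some $r_+>r_0$ and, if $r_0>0$, it reaches $y=-1$ at some $r_-\in(0,r_0)$. If $\kappa=1$, it is defined on $(0,\pi)$ and $H\leq h$.
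\end{prop}

\begin{proof}
For $r_0>0$ the initial value problem is regular, because $\lambda(r_0)=3h$. For $r_0=0$ we use the variable $m=\int_0^rs\,dr$, so that $s^2=m(2-\kappa m)$ and $c=1-\kappa m$. With $Y=y/s$, the problem becomes
$$
Y(m)=\frac{2}{2-\kappa m}\int_0^1H(\theta m)\,d\theta\,,\qquad H(m)=h-\kappa\int_0^m\frac{HY}{3H-cY}\,dm\,.
$$
The denominator equals $2h$ at $m=0$. The contraction principle gives a unique continuous solution for small $m$. Applied on a small complex disc, it shows that this solution is analytic in $m$. Then $z=\int Y(1-s^2Y^2)^{-1/2}dm$ is analytic in $m$ too, so the surface is smooth at the axis.

Let $\kappa=1$. As long as $H$ and $a$ are positive, $y$ has the sign of $r-r_0$. Then $H\leq h$ and, by \eqref{conseq}, $s^2(H-k)$ increases away from $r_0$, where it is non-negative. Hence $a>H$ and $\lambda>H-k>0$ for $r\neq r_0$, and $(\log H)_r$ is locally bounded. So the solution extends to $(0,\pi)$ with $H,a>0$. Since $sy$ is increasing, $y\to+\infty$ as $r\to\pi$. If $r_0>0$, then also $y\to-\infty$ as $r\to0$.

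Let $\kappa=-1$. For $r<r_0$ we have $y<0$, $a>2H$ and $\lambda>|k|>|y|$. So $|(\log H)_r|<1$, the solution extends to $(0,r_0)$, and again $y\to-\infty$ as $r\to0$. For $r>r_0$, at a first zero of $a$ we would have $a_r=y+ck/s>0$ by \eqref{conseq}, which is impossible. Hence $a>0$, $y>0$ and $H<\lambda<3H$, so that $y/3<H_r<y$. If $y$ remained below $1$, the solution would exist for all $r>r_0$. Then $H$ and $y_r=2H-k$ would tend to $+\infty$, a contradiction.
\end{proof}

At $r_\pm$ we have $a>0$ and $\lambda>0$. So the system for $(r,\alpha,H)$ in the variable $t$ is regular there. It is invariant under $(t,\alpha)\mapsto(-t,\pi-\alpha)$, and therefore the profile continues by reflection in a horizontal plane. In this way each pair $(h,r_0)$ gives a complete rotational biconservative surface with $H>0$ and $\dot\alpha>0$. By \eqref{ode}, it is not CMC.

If $r_0=0$, this surface is a sphere. It is embedded because $z$ is monotone along the profile. If $r_0>0$, the profile is periodic up to a vertical translation by
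$$
\Pi(h,r_0)=2\int_{r_-}^{r_+}\frac{y}{\sqrt{1-y^2}}\,dr\,.
$$
When $\Pi\neq0$ the height is unbounded. When $\Pi=0$ the profile is a closed convex curve of the $(r,z)$-plane, with total curvature $2\pi$, and the surface is an embedded torus. The following lemma is proved in \S6.

\begin{lem}\label{period}
For $r_0>0$, the period $\Pi(h,r_0)$ vanishes if and only if $\kappa=1$ and $r_0=\pi/2$.
\end{lem}

It remains to show that every closed non-minimal surface arises in this way. The difficulty is that $H$ could vanish somewhere.

Let $S$ be closed, connected and not minimal. Let $\Omega$ be a component of $\{H\neq0\}$, oriented so that $H>0$. By Theorem \ref{local}, a Killing field $V$ is tangent to $\Omega$, and $V(H)=0$. Its orbits stay in compact level sets of $H$, so they are complete and bounded. Thus $V$ generates rotations, and $\Omega$ is a rotational surface. Different components might have different axes.

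\begin{prop}\label{horizontal}
The surface $S$ has a horizontal point where $H\neq0$.
\end{prop}

\begin{proof}
Suppose not, and let $\Omega$ be as above. Then $y\neq0$ along its profile curve, which therefore does not meet the axis. The height is monotone and bounded, and $\dot y$ is bounded. If the profile had infinite length in one direction, we would get $y\to0$ and $|\dot r|\to1$, which is impossible. So it has finite length, and $H\to0$ at both ends.

We claim that $y$ does not tend to $0$ at an end. Otherwise $|\nu|\to1$, and $r$ is monotone near that end. By \eqref{ode-t} we have $\dot H\neq0$ there, so $H$ is monotone as well. Integrating $(sy)_r=2Hs$ from the end, we get
$$
s|y|\leq2H\left|\int s\,dr\right|.
$$
Hence $|y|\leq CH$. Moreover, $|k|\leq(1+o(1))H$ if the end lies on the axis, and $|k|=o(H)$ if it does not. In both cases $\lambda\geq H$, and so $|\dot H|\leq|y|\leq CH$. Then $H$ cannot reach $0$ in finite length. This proves the claim. In particular, $|T|=|y|$ has a positive lower bound on $\Omega$.

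At each end $k\to0$, since otherwise $\dot H/H$ would be bounded by \eqref{ode-t}. Thus $c\to0$. This means that $\kappa=1$ and that $r\to\pi/2$ at both ends. By Rolle's theorem, $\Omega$ contains a point where $|y|=1$.

Suppose that $\Omega$ also contains a point where $|y|\leq1/2$, and let $C=\max_S|A|$. Then the profile has an arc of length at least $1/(2C)$ on which $|y|\geq1/2$. On this arc $|c|\leq2Cs$, because $|k|\leq C$. So the area of $\Omega$ is bounded below by a positive constant depending only on $C$. Only finitely many components can be of this kind, and therefore $|T|$ has a positive lower bound on the whole of $\{H\neq0\}$.

Consequently, the points where $z$ attains its maximum lie in the interior of $\{H=0\}$. There $\Delta z=2H\nu=0$. By the maximum principle these points form an open set, so $z$ is constant. Then $S$ is minimal, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{closed}}
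The spheres are the surfaces of Proposition \ref{profiles} with $r_0=0$. The tori are those with $\kappa=1$ and $r_0=\pi/2$, which close up by Lemma \ref{period}. We have seen that they are embedded and not CMC.

Conversely, let $S$ be closed, connected and not minimal. By Proposition \ref{horizontal}, some component $\Omega$ of $\{H\neq0\}$ contains a horizontal point. Choosing $\eta$ and reflecting $z$ if necessary, we have $H=h>0$ and $\nu=1$ at that point. Let $r_0$ be its distance to the axis. In $\mathbb{S}^2$ we measure it from the nearer pole. By uniqueness, the profile of $\Omega$ is the one determined by $(h,r_0)$. This profile is complete and $H>0$ along it, so $\Omega=S$, and $S$ covers the corresponding surface. Since $z$ is bounded, either $r_0=0$ or $\Pi(h,r_0)=0$. Lemma \ref{period} concludes the proof. \hfill$\square$

\section{Proof of Lemma \ref{period}}

For $\theta\in(0,1]$, let $r_\pm(\theta)$, $a_\pm(\theta)$, $k_\pm(\theta)$ and $H_\pm(\theta)$ be the values of these functions at the point where $y=\pm\theta$. Then
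$$
\Pi=2\int_0^1\left(\frac1{a_+}-\frac1{a_-}\right)\frac{\theta\,d\theta}{\sqrt{1-\theta^2}}\,.
$$
If $\kappa=1$, the symmetry $(r,y)\mapsto(\pi-r,-y)$ of \eqref{ode} shows that $\Pi(h,\pi-r_0)=-\Pi(h,r_0)$. So $\Pi(h,\pi/2)=0$, and we may assume $r_0<\pi/2$.

For both signs of $\kappa$, we shall prove that $a_+<a_-$, which gives $\Pi>0$. Write $s_0$, $c_0$ for the values of $s$, $c$ at $r_0$. We have $a_\pm=2h\mp\theta c_0/s_0+O(\theta^2)$, so the inequality holds for small $\theta$. Suppose that it first fails at $\theta_1$, where $a_+=a_-=a$.

\subsection{Part (i): the case $\kappa=-1$}
By \eqref{conseq}, both branches satisfy
$$
a\frac{da}{d\theta}=-\theta\,\frac{a-k}{3a+k}-\frac{k(a-k)}{\theta}\,.
$$
Hence, at $\theta_1$,
$$
a\frac{d}{d\theta}(a_+-a_-)=(k_+-k_-)\left(\frac{4a\theta_1}{(3a+k_+)(3a+k_-)}-\frac{a-k_+-k_-}{\theta_1}\right).
$$
Here $k_+>0>k_-$ and $k_++k_-=\theta_1(\coth r_+-\coth r_-)<0$. Moreover $a>-k_->\theta_1$. So the first fraction is smaller than $2/3$ and the second is greater than $1$. The derivative is therefore negative, which is impossible at a first zero of $a_+-a_-$.

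\subsection{Part (ii): the case $\kappa=1$}
Both branches satisfy
$$
\frac{dH}{d\theta}=-\frac{H\theta}{a(a+H)}\,,\qquad H(0)=h\,.
$$
The right hand side is increasing in $a$, so $H_+\leq H_-$ at $\theta_1$. We shall show that
\begin{equation}\label{mirror}
y(\pi-r)>-y(r)\qquad\text{for }0<r<r_0\,.
\end{equation}
Since $y$ is increasing, this implies $r_+<\pi-r_-$. Then $k_+-k_-=\theta_1(\cot r_++\cot r_-)>0$, and so $a_+=2H_+-k_+<2H_--k_-=a_-$ at $\theta_1$. This is the desired contradiction.

To prove \eqref{mirror}, we parametrize both branches by $f=s|y|$, and from now on $H_\pm$ are regarded as functions of $f$. Put $x_+=-c$ on the branch $r>r_0$, and $x_-=c$ on the branch $r<r_0$. Both pairs $(x_\pm,H_\pm)$ solve
\begin{equation}\label{fsystem}
\frac{dx}{df}=\frac1{2H}\,,\qquad\frac{dH}{df}=-\frac f{2D}\,,\qquad D=s^2\lambda=3H(1-x^2)+fx>0\,,
\end{equation}
with $x_\pm(0)=\mp c_0$ and $H_\pm(0)=h$. Each branch continues until $x$ tends to $1$. It suffices to show that $x_+<x_-$ for as long as $x_-<1$, because this says that $s|y|$ is larger at $\pi-r$ than at $r$.

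We first bound $H_-$ from below. From \eqref{fsystem},
$$
\frac{d}{dx}\left[H\left(\tfrac32H(1-x^2)+fx\right)\right]=-xH^2\,.
$$
On the branch $r<r_0$ we have $c_0\leq x<1$ and $H\leq h$. So the expression in square brackets is at least $\frac32h^2s_0^2-\frac12h^2s_0^2=h^2s_0^2$. Also $f\leq2h(x-c_0)$, whence
$$
\tfrac32H(1-x^2)+fx\leq h\left(\tfrac32(1-x^2)+2x(x-c_0)\right)\leq2hs_0^2\,.
$$
The last inequality holds at $x=c_0$ and at $x=1$, and in between by convexity. Therefore $H_-\geq h/2$.

Since $H_\pm\leq h$, we also have $x_++x_-\geq f/h$. Hence $3H_-(x_++x_-)-f\geq0$. Now
$$
\frac{d}{df}(H_+-H_-)=\frac{f}{2D_+D_-}\Big[3(1-x_+^2)(H_+-H_-)+(x_--x_+)\big(3H_-(x_++x_-)-f\big)\Big].
$$
As long as $x_+<x_-$, the second term in the brackets is non-negative, and so $H_+\geq H_-$ by Gronwall's inequality. Then $x_--x_+$ is non-decreasing by \eqref{fsystem}. It therefore remains at least $2c_0>0$. This proves \eqref{mirror} and completes the proof of Lemma \ref{period}. \hfill$\square$

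\end{document}
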